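\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\Mp{\mathcal M_p}
\def\Ep{\mathcal E_p}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Peaks of nodal solutions]{Optimal comparison of the peaks of nodal solutions for the Lane-Emden equation in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nodal solutions of
\[
-\Delta u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
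\]
where $\Omega\subset\R^2$ is an arbitrary bounded open set and $p>1$. We show that least energy nodal solutions satisfy $\|u^+\|_\infty^{p-1}\le C\|u^-\|_\infty^{p-1}$ with an absolute constant $C$, as a special case of an inequality for all nodal solutions. Among simply connected domains we determine the optimal bound for least energy nodal solutions:
\[
\sup\frac{\|u^+\|_\infty^2}{\|u^-\|_\infty^2}=2\Big(\frac{11+5\sqrt5}{8}\Big)^{\frac{2}{p-1}}-1+O(e^{-cp}).
\]
This bound fails in some multiply connected domains. We also extend the sharp estimates of Chen, Cheng and Zhao for low energy nodal solutions to Lipschitz domains, with an exponentially small remainder.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with sign-changing solutions of the Lane-Emden problem
\begin{equation}\label{P}\tag{$\mathscr P_p$}
\begin{cases}
-\Delta u=|u|^{p-1}u&\text{in }\Omega,\\
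u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^2$ is a bounded open set and $p>1$. By a solution we mean a critical point in $H_0^1(\Omega)$ of
\[
J_p(u)=\frac12\int_\Omega|\nabla u|^2dx-\frac1{p+1}\int_\Omega|u|^{p+1}dx .
\]
In a fixed smooth domain, the behavior of positive solutions as $p\to\infty$ is described in \cite{RW,AG,DIP,DGIP,Th,KS,GILY}. In particular, if $W_p$ is the unique positive solution in the unit disk, then
\begin{equation}\label{disk}
\Mp:=W_p(0)\to\sqrt e,\qquad p\,\Ep\to8\pi e,\quad\text{where }\Ep:=\int W_p^{p+1}dx .
\end{equation}

A solution is \emph{nodal} if both $u^+=\max\{u,0\}$ and $u^-=\min\{u,0\}$ are nonzero. We write $c_p(\Omega)$ for the minimum of $J_p$ over the nodal solutions. The minimizers are the \emph{least energy nodal solutions}. Following Grossi, Grumiau and Pacella \cite{GGP1}, a family $(u_p)$ of nodal solutions is said to have \emph{low energy} if
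\begin{equation}\label{A}\tag{A}
p\int_\Omega|u_p|^{p+1}dx\to16\pi e .
\end{equation}
In \cite{GGP1} such families were analyzed under the comparability condition
\begin{equation}\label{B}\tag{B}
p\big(\|u_p^+\|_\infty-\|u_p^-\|_\infty\big)=O(1),
\end{equation}
which was conjectured in \cite{GGP1,GGP2} to hold for least energy nodal solutions. Chen, Cheng and Zhao proved this conjecture. Let $G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y)$ be the Dirichlet Green function of $\Omega$, let $R(x)=H(x,x)$, and let $x_p^\pm$ be a maximum point of $\pm u_p$.

\begin{Theorem}[\cite{CCZ}]\label{thA}
Let $\Omega$ be a smooth bounded domain. Every family of low energy nodal solutions satisfies \eqref{B}. Moreover, for each small $\eta>0$ and along a subsequence,
\[
\|u_p^\pm\|_\infty=\sqrt e\Big(1-\frac{\log p}p+\frac{4\pi\big(G(x_p^+,x_p^-)-R(x_p^\pm)\big)+3\log2+2}{p}\Big)+O(p^{\eta-2}).
\]
\end{Theorem}

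More recently, Chen, Li and Zhao \cite{CLZ} showed that in the disk the low energy nodal solutions are antisymmetric for large $p$, so that their two peaks are equal. Wang, Wei, Wu and Zhao \cite{WWWZ} constructed bubble trees at higher energies and found relations among the limits of the peak values. These results concern a fixed domain and the limit $p\to\infty$. They leave open whether the constant in \eqref{B} depends on the domain, what its best value is, and whether smoothness of $\Omega$ or largeness of $p$ is needed.

Our first result has no hypothesis on the domain, the exponent or the energy.

\begin{theorem}\label{th1}
There is an absolute constant $C$ such that, for every bounded open set $\Omega\subset\R^2$, every $p>1$ and every nodal solution $u$ of \eqref{P},
\begin{equation}\label{main}
\Big|\log\frac{\|u^+\|_\infty}{\|u^-\|_\infty}\Big|\le\frac C{p-1}+C\log\frac{J_p(u)}{c_p(\Omega)} .
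\end{equation}
In particular, least energy nodal solutions satisfy $\|u^\pm\|_\infty^{p-1}\le e^C\|u^\mp\|_\infty^{p-1}$.
\end{theorem}

We turn to the best constant. Let $Q_p(\Omega)$ be the supremum of $\|u^+\|_\infty/\|u^-\|_\infty$ over the least energy nodal solutions. The \emph{harmonic radius} of $\Omega$ at $x$ is $r_\Omega(x)=e^{2\pi R(x)}$, and we set
\[
r(\Omega)=\sup_{x\in\Omega}r_\Omega(x),\qquad \Gamma(\Omega)=\sup_{D_1,D_2}r(D_1)r(D_2),\qquad\kappa(\Omega)=\frac{r(\Omega)^2}{\Gamma(\Omega)} .
\]
Here and below, $(D_1,D_2)$ ranges over the pairs of disjoint nonempty open subsets of $\Omega$. Let
\[
\kappa_0=\frac{11+5\sqrt5}8=2.77\ldots,\qquad\kappa_1=\frac{e^{2\gamma}j_1^2}{4}=11.64\ldots,
\]
where $\gamma$ is Euler's constant and $j_k$ is the first positive zero of the Bessel function of order $k$.

\begin{theorem}\label{th2}
There is an absolute constant $c>0$ such that the following hold as $p\to\infty$.
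\begin{itemize}
\item[(1)] If $\Omega$ ranges over the bounded simply connected domains, or only over the smooth ones, then
\[
\sup_\Omega Q_p(\Omega)^2=2\kappa_0^{\frac2{p-1}}-1+O(e^{-cp}).
\]
\item[(2)] If $\Omega$ ranges over all bounded open sets, then
\[
\sup_\Omega Q_p(\Omega)^{\frac{p-1}2}\to\kappa_*:=\sup_\Omega\kappa(\Omega),\qquad\text{and}\qquad\kappa_0<\kappa_*\le\kappa_1 .
\]
\end{itemize}
\end{theorem}

In terms of \eqref{B}, this reads as follows.

\begin{corollary}\label{cor}
Let $(u_p)$ be least energy nodal solutions in a bounded open set $\Omega$, and let
\[
K=\limsup_{p\to\infty}p\,\big|\|u_p^+\|_\infty-\|u_p^-\|_\infty\big| .
\]
Then $K\le2\sqrt e\log\kappa(\Omega)<8.1$. If $\Omega$ is a simply connected domain, then
\begin{equation}\label{K}
K\le2\sqrt e\,\log\frac{11+5\sqrt5}8=3.36\ldots
\end{equation}
This constant is optimal among smooth simply connected domains, and \eqref{K} fails in some smooth multiply connected domains.
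\end{corollary}

\begin{remark}\label{rem}\
\begin{itemize}
\item[(1)] Theorem \ref{th2}(2) identifies the optimal constant for general sets as the value of an extremal problem in potential theory. We show that the disk is not extremal for that problem, but we have not determined the numerical value of $\kappa_*$.
\item[(2)] The last term in \eqref{main} cannot be dropped. Let $\Omega$ be a bounded union of disjoint disks of radii $2^{-j}$, $j\ge0$. Take the negative solution in the disk of radius $1$ and the positive solution in the disk of radius $2^{-j}$, $j\geq1$. The ratio of the peaks is $4^{j/(p-1)}$. For $j=\lfloor\sqrt p\rfloor$ this family satisfies \eqref{A} but not \eqref{B}.
\end{itemize}
\end{remark}

Theorem \ref{th2} rests on the following estimates, which are uniform in $\Omega$. Put
\[
\sigma=\frac2{p-1},\qquad\Theta_p(\Omega)=\inf_{D_1,D_2}\big(r(D_1)^{-2\sigma}+r(D_2)^{-2\sigma}\big).
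\]

\begin{theorem}\label{th3}
There are absolute constants $p_0,c>0$ with the following property. Let $\Omega$ be a bounded open set, $p\ge p_0$, $u$ a least energy nodal solution, and $r_\pm=r(\{\pm u>0\})$. Then, with absolute implied constants,
\[
\|u^\pm\|_\infty=\Mp\,r_\pm^{-\sigma}\big(1+O(e^{-cp})\big),\qquad r_+^{-2\sigma}+r_-^{-2\sigma}=\Theta_p(\Omega)\big(1+O(e^{-cp})\big).
\]
\end{theorem}

By Remark \ref{rem}(2), a statement about all low energy families needs some assumption on $\Omega$. A Lipschitz boundary is enough.

\begin{theorem}\label{th4}
Let $\Omega$ be a bounded Lipschitz domain, let $(u_p)$ be low energy nodal solutions, and let $M_p^\pm=\|u_p^\pm\|_\infty$. As $p\to\infty$, the points $x_p^\pm$ stay away from $\partial\Omega$ and from each other, $M_p^\pm\to\sqrt e$, and
\begin{equation}\label{exp}
\frac{p-1}{4\pi}\log\frac{M_p^\pm}{\Mp}=\frac{M_p^\mp}{M_p^\pm}\,G(x_p^+,x_p^-)-R(x_p^\pm)+O(e^{-p/100}).
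\end{equation}
In particular, \eqref{B} holds.
\end{theorem}

Inserting the expansion of $\Mp$ from \cite{GILY} into \eqref{exp} recovers Theorem \ref{thA}.

\begin{remark}
The proof in \cite{CCZ} shows that $u_p$ has one sign on a disk of fixed size around each peak, and then uses the linearized Liouville equation as in \cite{GILY}. No such disk is available uniformly in $\Omega$, since tiny holes may lie close to a peak. We work instead with $u^+$ and $u^-$ separately, and use two tools. One is a bound for the Green function of an arbitrary open set (Proposition \ref{green}). The other is a two-sided comparison with the disk (Lemma \ref{iso}), which builds on the level set method of Payne and Rayner \cite{PR}; see also \cite{Ba,Ta,CR}.
\end{remark}

Section 2 collects the potential theory that we need. Theorems \ref{th1} and \ref{th3} are proved in Section 3, Theorem \ref{th2} and Corollary \ref{cor} in Section 4, and Theorem \ref{th4} in Section 5.

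\textbf{Notation.} $B_\rho(x)$ is an open disk, $B_\rho=B_\rho(0)$, $t_+=\max\{t,0\}$ and $\log_+t=(\log t)_+$. The first two Dirichlet eigenvalues of $D$ are $\lambda_1(D)$ and $\lambda_2(D)$. Positive constants $C,c$ may change from line to line. They are absolute unless we say otherwise.

\section{Preliminaries}

Let $D$ be a bounded open set and let $\omega_x$ be its harmonic measure at $x\in D$. For $y\in\R^2$ put
\[
h_D(x,y)=\int\log|y-\zeta|\,d\omega_x(\zeta),\qquad g_D(x,y)=h_D(x,y)-\log|x-y|\ge0 .
\]
On $D\times D$ these are $2\pi H$ and $2\pi G$, so $h_D(x,x)=\log r_D(x)$. The function $h_D(x,\cdot)$ is subharmonic in $\R^2$, and $g_D(x,\cdot)$ vanishes outside $D$ except on a polar set. Green functions increase with $D$ and converge under exhaustion; see \cite{Ra}. We use the following known facts.

\begin{itemize}
\item[(P1)] If $u$ is a solution in $D$, then $\rho^{-\sigma}u(\cdot/\rho)$ is a solution in $\rho D$. Let
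\[
S_p(D)=\inf_{H_0^1(D)\setminus\{0\}}\frac{\|\nabla v\|_2^2}{\|v\|_{p+1}^2},\qquad e_p(D)=S_p(D)^{\frac{p+1}{p-1}} .
\]
Then $e_p(D)$ is the least value of $\int|u|^{p+1}$ among nontrivial solutions, and $e_p(B_\rho)=\Ep\rho^{-2\sigma}$. The minimum of $J_p$ over $\{v:v^\pm\neq0,\ J_p'(v)v^\pm=0\}$ is attained by a solution \cite{CCN,BWW}. The argument needs only the compactness of $H_0^1(\Omega)\subset L^{p+1}(\Omega)$. Hence
\[
n_p(\Omega):=\frac{2(p+1)}{p-1}c_p(\Omega)\le e_p(D_1)+e_p(D_2)\quad\text{for all }(D_1,D_2).
\]

\item[(P2)] (Harmonic transplantation \cite{He,BF}.) For radial $\varphi\in H_0^1(B_1)$ and $z\in D$, the function $\varphi(e^{-g_D(z,\cdot)})$ has the same Dirichlet integral as $\varphi$, and $\int_D|\varphi(e^{-g_D(z,\cdot)})|^q\ge r_D(z)^2\int_{B_1}|\varphi|^q$. Therefore
\[
\lambda_1(D)\le j_0^2\,r(D)^{-2},\qquad e_p(D)\le\Ep\,r(D)^{-2\sigma},\qquad n_p(\Omega)\le\Ep\Theta_p(\Omega).
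\]

\item[(P3)] (Nehari's inequality \cite{Ne,Du}.) The quantity
\[
\Phi_D(x,y)=h_D(x,x)+h_D(y,y)-2g_D(x,y)
\]
increases with $D$. In particular, $r_{D_1}(x)r_{D_2}(y)\le e^{\Phi_\Omega(x,y)}$. Equality holds when $D_1,D_2$ are the sets where $g_\Omega(x,\cdot)-g_\Omega(y,\cdot)$ is positive and negative. Thus $\log\Gamma(\Omega)=\sup\Phi_\Omega$.

\item[(P4)] Suppose that $\diam D\le1/d_0$ and that each component of $\R^2\setminus D$ has diameter at least $d_0$. Let $d(x)=\dist(x,\partial D)$. Beurling's estimate gives $\omega_x(\{|\zeta-x|>t\,d(x)\})\le C(d_0)t^{-1/2}$, and so
\[
h_D(x,y)\le\log\big(|x-y|+d(x)\big)+C(d_0).
\]
\end{itemize}

The next two results hold without any assumption on $\partial D$. Both proofs average over translates of a test function, a device we take from Lieb \cite{Li}.

\begin{proposition}\label{green}
There is an absolute $\alpha\in(0,1)$ such that, if $r(D)\le1$, then for all $x\in D$ and $y\in\R^2$,
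\[
g_D(x,y)\le\log_+\frac1{|x-y|}+C,\qquad h_D(x,y)\le C|x-y|^\alpha .
\]
\end{proposition}

\begin{proof}
It suffices to treat smooth $D$. Indeed, exhaustion then gives the bounds for almost every $y$, and the sub-mean value property gives them for every $y$.

Write $h=h_D$, and put $h(x,y)=\log|x-y|$ for $x\notin D$. Then $h$ is symmetric and subharmonic in each variable. Let
\[
\phi(\rho)=\sup_{|x-y|\le\rho}h(x,y).
\]
By the maximum principle, $\phi(\rho)-\log\rho=\sup_{|x-y|=\rho}g_D(x,y)$, and this quantity is nonincreasing. Hence $\phi(8\rho)-\phi(\rho)\le\log8<3$. We claim that there is $C_0>1$ such that, whatever the value of $r(D)$,
\begin{equation}\label{claim}
\phi(8\rho)-\log(8\rho)\ge200\quad\Longrightarrow\quad\phi(8\rho)-\log r(D)\le C_0\big(\phi(8\rho)-\phi(\rho)\big).
\end{equation}

By scaling, take $\rho=1$. Let $L=\phi(8)-\log8\ge200$ and $F=\phi(8)-h$. The function $F$ is superharmonic in each variable and is nonnegative where $|x-y|\le8$. Fix $\eta\in(\phi(8)-\phi(1),3)$. After a translation, $F(0,y_0)<\eta$ for some $|y_0|\le1$. Then $h(0,y_0)>0$, so $0\in D$. Since $B_3\subset B_4(y_0)$, the mean value inequality gives
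\begin{equation}\label{mean}
\int_{B_3}F(0,y)\,dy\le16\pi\eta,\qquad\int_{B_1}\int_{B_3}F(z,y)\,dy\,dz\le16\pi^2\eta .
\end{equation}
On $B_3$ define $w=(1-F(0,\cdot)/L)_+$. This function is Lipschitz and subharmonic, takes values in $[0,1]$, and vanishes outside $D$. By \eqref{mean}, $\int_{B_3}(1-w^2)\le32\pi\eta/L$. Testing $2|\nabla w|^2\le\Delta(w^2-1)$ with a cutoff function, we obtain
\begin{equation}\label{w}
\int_{B_2}|\nabla w|^2\le C\eta,\qquad\int_{B_1}w^2\ge1 .
\end{equation}

Let $z\in B_1$ with $w(z)>0$, and let $\ell=\log_+\frac1{|\cdot-z|}$. Let $\tau$ be the uniform probability measure on $\partial B_1(z)$, so that $-\Delta\ell=2\pi(\delta_z-\tau)$. We write $\tau$ in place of a variable to denote integration in that variable. The function $\chi=h(z,\cdot)-h(\tau,\cdot)\in H^1(\R^2)$ is harmonic in $D$ and equals $-\ell$ outside $D$. Hence $\int\nabla\chi\cdot\nabla(\chi+\ell)=0$, that is,
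\[
\frac1{2\pi}\int_{\R^2}|\nabla\chi|^2=\chi(\tau)-\chi(z)=F(z,z)-2F(z,\tau)+F(\tau,\tau).
\]
Put $\psi=w/w(z)-1$. Then $\ell\psi\in H^1(\R^2)$ also equals $-\ell$ outside $D$. Since $\ell\psi^2$ vanishes at $z$ and on $\partial B_1(z)$, Dirichlet's principle yields
\[
\int|\nabla\chi|^2\le\int|\nabla(\ell\psi)|^2=\int\ell^2|\nabla\psi|^2+\int\nabla\ell\cdot\nabla(\ell\psi^2)=\frac1{w(z)^2}\int\ell^2|\nabla w|^2 .
\]
Moreover $F(\tau,\tau)\ge0$, $F(z,z)\ge\phi(8)-\log r(D)\geq 0$, and $F(z,\tau)\le\frac1\pi\int_{B_1(z)}F(z,y)dy$. Thus
\[
w(z)^2\big(\phi(8)-\log r(D)\big)\le\frac2\pi\int_{B_3}F(z,y)\,dy+\frac1{2\pi}\int_{B_2}\log_+^2\frac1{|y-z|}\,|\nabla w(y)|^2dy .
\]
We integrate over $z\in B_1$, use \eqref{mean} and \eqref{w}, and let $\eta$ decrease to $\phi(8)-\phi(1)$. This proves \eqref{claim}.

Now let $r(D)\le1$. By \eqref{claim}, $\phi(\rho)\le\max\{\log\rho+200,\,3C_0\}$, which gives the first estimate. For $\rho\le e^{-200}$, \eqref{claim} also gives $\phi(\rho/8)_+\le(1-1/C_0)\phi(\rho)_+$. Iteration gives the second estimate for $|x-y|\le e^{-200}$. For larger distances it follows from the first.
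\end{proof}

\begin{lemma}\label{eig}
For all bounded open sets $D$ and $\Omega$,
\[
\lambda_1(D)\,r(D)^2\ge4e^{-2\gamma}>1,\qquad\kappa(\Omega)\le\kappa_1,\qquad\Theta_p(\Omega)\le2\kappa_1^\sigma r(\Omega)^{-2\sigma}.
\]
\end{lemma}

\begin{proof}
Let $b=\log2-\gamma$. By scaling, the first inequality follows if we show that $\log r(D)\ge b$ whenever some nonzero $w\in C_c^\infty(D)$ satisfies $\int|\nabla w|^2=\int w^2$. We may take $D$ smooth.

Let $w(z)\ne0$ and $\ell=K_0(|\cdot-z|)$, where $K_0$ is the modified Bessel function. Then $\Delta\ell=\ell$ away from $z$, and $\ell=b-\log|\cdot-z|+o(1)$ near $z$. Integrating by parts on $D\setminus B_s(z)$ and letting $s\to0$, we get
\[
0\le\int_D\Big|\nabla\Big(\frac{\ell w}{w(z)}-g_D(z,\cdot)\Big)\Big|^2=2\pi\big(h_D(z,z)-b\big)+\frac1{w(z)^2}\int\ell^2\big(|\nabla w|^2-w^2\big).
\]
Multiply by $w(z)^2$. Where $w(z)=0$, the same integration by parts gives $\int\ell^2(|\nabla w|^2-w^2)=\int|\nabla(\ell w)|^2\ge0$. So for every $z\in\R^2$,
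\[
0\le2\pi\big(\log r(D)-b\big)w(z)^2+\int K_0(|y-z|)^2\big(|\nabla w|^2-w^2\big)(y)\,dy .
\]
The last term has integral zero in $z$, and therefore $\log r(D)\ge b$.

For the other two inequalities we may take $\Omega$ to be a smooth domain, by approximation from inside. Let $D_1,D_2$ be the nodal domains of a second eigenfunction. The Ashbaugh--Benguria inequality $\lambda_2/\lambda_1\le j_1^2/j_0^2$ \cite{AB} and (P2) give $\lambda_1(D_i)=\lambda_2(\Omega)\le j_1^2r(\Omega)^{-2}$. Hence $r(D_i)^2\ge r(\Omega)^2/\kappa_1$ for $i=1,2$.
\end{proof}

\section{Sharp estimates in arbitrary open sets}

In this section $u\in H_0^1(D)$ is a nonnegative nontrivial solution of $-\Delta u=u^p$ in a bounded open set $D$. Up to sign, each part of a nodal solution is of this kind, with $D$ the set where that part is nonzero. We write
\[
f=u^p,\quad M=\|u\|_\infty,\quad m=\int f,\quad E=\int u^{p+1},\quad\delta=m^2-\frac{8\pi}{p+1}E .
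\]
The measure $\nu=\int\omega_xf(x)dx$ is carried by $\partial D$ and has mass $m$. Green's formula reads
\begin{equation}\label{rep}
2\pi u(y)=\int g_D(x,y)f(x)dx=-\int\log|y-x|f(x)dx+\int\log|y-\zeta|\,d\nu(\zeta).
\end{equation}
We use it to define $u$ on all of $\R^2$. Then $u=0$ almost everywhere outside $D$, and $-\Delta u=f-\nu$ in $\R^2$. Being the sum of a continuous and a subharmonic function, $u$ is at most $M$ everywhere and attains this value. After a translation, $u(0)=M$.

Let $\mu(t)=\int_{\{u>t\}}f$, so that $E=\int_0^M\mu$. For $A>0$, let $w_A$ be the rescaling of $W_p$ in (P1) whose maximum is $A$, and let $\mu_A$ be the corresponding function. Note that $\int_0^A\mu_A=\Ep A^2/\Mp^2$.

\begin{lemma}\label{iso}
For every $p>1$ we have $\delta\ge0$, with equality for $w_A$, and $\mu\ge\mu_M$. Moreover, for $0<a\le1/p$,
\begin{equation}\label{iso1}
\frac{M^2}{\Mp^2}\le\frac E{\Ep}\le\frac{M^2}{\Mp^2}(1+a)^2\Big(1+\frac\delta{a^2M^2}\Big).
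\end{equation}
\end{lemma}

\begin{proof}
Let $V(t)=|\{u>t\}|$. Testing the equation with $(u-t)_+$ gives $\int_{\{u>t\}}|\nabla u|^2=\int_t^M\mu$. As in \cite{Ta}, the coarea formula and the isoperimetric and Cauchy--Schwarz inequalities give $4\pi V\le-V'\mu$ almost everywhere. Since $\mu'=t^pV'$, we have $-(\mu^2)'\ge8\pi t^pV$.

We have $\int_{\{u>s\}}u^{p+1}=s\mu(s)+\int_s^\infty\mu$. Hence Fubini's theorem gives
\begin{align*}
8\pi\int_t^\infty s^pV(s)ds&=\frac{8\pi}{p+1}\int(u^{p+1}-t^{p+1})_+\\
&=8\pi t^{p+1}\int_t^\infty\Big(s\mu(s)+\int_s^\infty\mu\Big)\frac{ds}{s^{p+2}}=:T\mu(t).
\end{align*}
The operator $T$ is linear and order preserving. As $\mu$ is monotone, $\mu^2-T\mu$ is nonincreasing. It vanishes at $M$ and tends to $\delta$ as $t\to0$. For $w_A$ all the inequalities above are equalities. Thus
\[
T\mu\le\mu^2\le T\mu+\delta,\qquad T\mu_A=\mu_A^2 .
\]

Let $A<M$ and $\lambda=\sup_{(0,A)}\mu_A/\mu<\infty$. Then $\mu_A^2=T\mu_A\le\lambda T\mu\le\lambda\mu^2$, so $\lambda\le1$. Letting $A\to M$ gives $\mu\ge\mu_M$ and the first inequality in \eqref{iso1}.

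Now let $A=(1+a)M$ and $\lambda=\sup_{(0,M)}\mu/\mu_A$. Then $\mu^2\le\lambda\mu_A^2+\delta$, so $\lambda\le1+\delta/\mu_A(M)^2$. If $\{w_A>M\}=B_\rho$, then $aM\le A^p\rho^2/4$. Therefore
\[
\mu_A(M)\ge\pi\rho^2M^p\ge4\pi aM(1+a)^{-p}\ge aM .
\]
Integrating $\mu\le\lambda\mu_A$ gives the second inequality.
\end{proof}

\begin{lemma}\label{riesz}
Let $\bar h=m^{-2}\iint h_D(x,y)f(x)f(y)dxdy$. Then $E\ge\Ep e^{-2\sigma\bar h}$.
\end{lemma}

\begin{proof}
Let $\rho=e^{\bar h}$, let $f^*$ be the symmetric decreasing rearrangement of $f$, and let $w\in H_0^1(B_\rho)$ solve $-\Delta w=f^*$. Riesz's rearrangement inequality and Newton's theorem give
\begin{align*}
2\pi E&=\iint\log\frac\rho{|x-y|}f(x)f(y)\\
&\le\iint\log_+\frac\rho{\max\{|x|,|y|\}}f^*(x)f^*(y)=2\pi\int_{B_\rho}f^*w .
\end{align*}
Also $\|\nabla w\|_2^2=\int f^*w\le E^{\frac p{p+1}}S_p(B_\rho)^{-1/2}\|\nabla w\|_2$. Hence $E\le E^{\frac{2p}{p+1}}/S_p(B_\rho)$, which means that $E\ge e_p(B_\rho)$.
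\end{proof}

Next we consider a sequence of triples $(p,D,u)$ with
\begin{equation}\label{seq}
p\to\infty,\qquad r(D)\le1,\qquad\limsup E/\Ep\le1 .
\end{equation}
When we argue along such a sequence, $C$ may depend on it, and we pass to subsequences freely. Set
\[
\e=(pM^{p-1})^{-1/2},\qquad L=\log(1/\e).
\]
The following decay estimate is modeled on those in \cite{DIP,CCZ}. Here it must allow for the measure $\nu$.

\begin{lemma}\label{decay}
Under \eqref{seq} we have $M\to\sqrt e$, $pm\to8\pi\sqrt e$ and $L=p/4+o(p)$. For large $p$, $u\le1/2$ outside $B_{\e^{1/4}}$, and
\begin{equation}\label{dec}
f(x)\le Cm\,\e^{-2}(1+|x|/\e)^{-7/2}\quad\text{in }\R^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the limits.} By Lemma \ref{eig}, $\int u^2\le E\le M^{p-1}\int u^2$, so $M\ge1$. Splitting at $u=1/2$ gives $m\le2E+2^{2-p}E\le C/p$. By \eqref{disk} and \eqref{iso1}, we may assume that $M\to M_\infty\in[1,\sqrt e]$. Proposition \ref{green} gives
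\[
2\pi M\le\int_{B_1}\log\frac1{|x|}\,f\,dx+o(1).
\]
Fix $s\in(0,1)$. The set where $f\le p^{-1}|x|^{s-2}$ contributes $o(1)$ to this integral. On its complement, $(2-s)\log\frac1{|x|}\le\log p+p\log u$. Let $p\to\infty$ and then $s\to0$. Since $t^{-1}\log_+t$ is nondecreasing on $(0,e]$, we get
\[
4\pi M_\infty\le\liminf p\int u^{p+1}\frac{\log_+u}u\le8\pi e\,\frac{\log M_\infty}{M_\infty}.
\]
Thus $M_\infty^2\le e\log M_\infty^2$. This forces $M_\infty^2=e$ and equality throughout. It follows that $pE\to8\pi e$ and that $p\int_{\{u\le t\}}u^{p+1}\to0$ for each $t<\sqrt e$. Splitting at $u=1/2$ again, we find $pm\to8\pi\sqrt e$. Consequently
\begin{equation}\label{mL}
L=p/4+o(p),\qquad mL=2\pi M+o(1).
\end{equation}

\emph{Step 2: the outer region.} Since $f\le M^p$, for all $y$ we have
\begin{equation}\label{core}
\int\log_+\frac\e{|x-y|}f(x)dx\le C\e^2M^p\le C/p .
\end{equation}
So Proposition \ref{green} gives
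\[
2\pi u(y)\le\int\min\Big\{L,\log_+\frac1{|x-y|}\Big\}f(x)dx+C/p .
\]
Taking $y=0$ and using \eqref{mL}, we get $L\int_{\{|x|>\sqrt\e\}}f=o(1)$. The same inequality then gives $u\le\sqrt e/4+o(1)<1/2$ outside $B_{\e^{1/4}}$, and $u=o(1)$ on $\partial B_1$.

Let $\xi=(e^{|x|/2}-\sqrt e)_+$, so that $|\nabla\xi|^2\le(\xi^2+e)/2$. Then
\[
\int\xi^2u^2\le\int|\nabla(\xi u)|^2=\int\xi^2u^{p+1}+\int u^2|\nabla\xi|^2\le\Big(2^{1-p}+\frac12\Big)\int\xi^2u^2+\frac e2E .
\]
Hence $\int e^{|x|}u^2\le C$. Since $-\Delta u\le u$ outside $B_1$, the local maximum principle gives $u^2\le Ce^{-|x|}$. Therefore $f\le C2^{-p}e^{-|x|}$ outside $B_{\e^{1/4}}$. This implies \eqref{dec} there, because $2^{-p}=o(m\e^{3/2})$.

\emph{Step 3: the inner region.} By \eqref{rep}, the mean $\bar u(\rho)$ of $u$ on $\partial B_\rho$ satisfies
\[
\int\log_+\frac\rho{|\zeta|}d\nu=2\pi\big(\bar u(\rho)-M\big)+\int\log_+\frac\rho{|x|}f\,dx .
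\]
By \eqref{mL} and \eqref{core}, the right side is $o(1)$ for $\rho=1$ and is at most $C/p$ for $\rho=\e$. So the measure $\tilde\nu(S)=\frac pM\nu(\e S)$, which has bounded mass, satisfies
\begin{equation}\label{nu}
\tilde\nu(B_{\e^{-3/4}})\to0,\qquad\int\log_+\frac1{|\zeta|}d\tilde\nu\le C .
\end{equation}
Let $v(y)=\frac pM(u(\e y)-M)$ and $\tilde f=(1+v/p)^p$. Then
\[
-\Delta v=\tilde f-\tilde\nu,\qquad v\le v(0)=0,\qquad0\le\tilde f\le e^v,\qquad\int\tilde f\to8\pi .
\]
The functions $v+|y|^2/4$ are subharmonic, locally bounded above, and zero at the origin. Hence $v\to U$ in $L^1_{loc}$ and almost everywhere, where $-\Delta U=e^U$ in $\R^2$ and $\int e^U\le8\pi$. By \cite{CL}, $\int e^U=8\pi$. So there is $\rho_0>1$ such that, for large $p$, $\int_{B_{\rho_0}}\tilde f\ge8\pi-1$ and $\int_{\R^2\setminus B_{\rho_0}}\tilde f\le1$.

Let $2\rho_0\le|y|\le\e^{-3/4}$. By \eqref{rep},
\[
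2\pi v(y)=\int\log\frac{|z|}{|y-z|}\tilde f(z)dz+\int\log\frac{|y-\zeta|}{|\zeta|}d\tilde\nu(\zeta).
\]
The first logarithm is at most $\log(2\rho_0/|y|)$ on $B_{\rho_0}$, and at most $\log(1+|y|)+\log_+\frac1{|y-z|}$ elsewhere. The second is at most $\log(1+|y|)+\log_+\frac1{|\zeta|}$ on $B_{\e^{-3/4}}$, and at most $\log2$ elsewhere. With \eqref{nu} we obtain $2\pi v(y)\le-(8\pi-3)\log|y|+C$. Since $8\pi-3>7\pi$ and $\tilde f\le e^v\le1$, this proves \eqref{dec} in $B_{\e^{1/4}}$.
\end{proof}

Integration of \eqref{dec} gives
\begin{equation}\label{mom}
\int|x|f\,dx\le Cm\e,\qquad\int\frac{|x|f(x)}{|x-y|}dx\le\frac{Cm\e}{\e+|y|}.
\end{equation}
We have $\int f\,x\cdot\nabla u=-2E/(p+1)$ and, by symmetry, $\iint\frac{x\cdot(x-y)}{|x-y|^2}f(x)f(y)=m^2/2$. Differentiating \eqref{rep} and using \eqref{mom}, we obtain a Pohozaev identity that needs no boundary regularity, together with a bound:
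\begin{equation}\label{poh}
\delta=2\iint\frac{x\cdot(x-\zeta)}{|x-\zeta|^2}f(x)\,dx\,d\nu(\zeta)\le Cm\,\nu(B_{\sqrt\e})+Cm^2\sqrt\e .
\end{equation}
It remains to bound $\nu(B_{\sqrt\e})$ by the excess of energy.

\begin{proposition}\label{one}
There are absolute constants $p_0,\eta_0,c,C>0$ such that the following hold whenever $p\ge p_0$ and $r(D)\le1$.
\begin{itemize}
\item[(1)] $E\ge\Ep(1-Ce^{-cp})$.
\item[(2)] If $E\le(1+\eta_0)\Ep$, then $|\log(M/\Mp)|\le C/p+C\log_+(E/\Ep)$.
\item[(3)] If $E\le\Ep$, then $|\log(M/\Mp)|\le Ce^{-cp}$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $c=\alpha/50$. If the statement failed for $p_0=C=1/\eta_0=k$ for every $k$, the counterexamples would satisfy \eqref{seq}. So it suffices to prove the estimates along a subsequence of any sequence satisfying \eqref{seq}. Put $\Lambda=\log_+(E/\Ep)$.

By Proposition \ref{green}, \eqref{mom} and Jensen's inequality,
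\begin{equation}\label{Pot}
P(y):=\int\log|y-\zeta|\,d\nu=\int h_D(x,y)f(x)dx\le Cm(|y|+\e)^\alpha .
\end{equation}
Hence $\bar h=m^{-2}\int Pf\le C\e^\alpha$, and Lemma \ref{riesz} gives (1). The same lemma and Jensen's inequality give
\[
-\frac p4m\Lambda\le m\bar h=\frac1m\iint\log|y-\zeta|f(y)\,dy\,d\nu(\zeta)\le\int\log(|\zeta|+C\e)\,d\nu .
\]
Subtracting this from the mean of \eqref{Pot} over $|y|=\e^{1/4}$, we get
\[
\int\log\frac{\max\{|\zeta|,\e^{1/4}\}}{|\zeta|+C\e}\,d\nu\le\frac p4m\Lambda+Cm\e^{\alpha/4}.
\]
The integrand is at least $-C\e^{3/4}$ everywhere, and at least $L/4-\log2\ge p/20$ on $B_{\sqrt\e}$. Thus $\nu(B_{\sqrt\e})\le Cm(\Lambda+\e^{\alpha/4})$. By \eqref{poh}, $\delta\le Cp^{-2}(\Lambda+\e^{\alpha/4})$. Now \eqref{iso1} with $a=b/p$, $0<b\le1$, yields
\[
0\le\log\frac E{\Ep}-2\log\frac M{\Mp}\le\frac{2b}p+\frac C{b^2}\big(\Lambda+\e^{\alpha/4}\big).
\]
In view of (1), the choice $b=1$ proves (2), and the choice $b=\e^{\alpha/12}$ proves (3).
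\end{proof}

For a nodal solution $u$ we now write $M_\pm=\|u^\pm\|_\infty$ and $E_\pm=\int|u^\pm|^{p+1}$.

\begin{proof}[Proof of Theorem \ref{th1}]
By scaling, let $r(\Omega)=1$. Put $\Lambda=\log(J_p(u)/c_p(\Omega))\ge0$. By (P2) and Lemma \ref{eig},
\begin{equation}\label{sum}
E_++E_-=e^\Lambda n_p(\Omega)\le2\kappa_1^\sigma e^\Lambda\Ep .
\end{equation}
Since $M_\pm^{p-1}\ge\lambda_1(\Omega)>1$, the first inequality in \eqref{iso1} gives
\[
\Big|\log\frac{M_+}{M_-}\Big|\le\log(\sqrt2\,\Mp)+\frac{\log\kappa_1}{p-1}+\frac\Lambda2 .
\]
The number $\Mp^{(p-1)/2}$ is the first zero of the radial solution with value $1$ at the origin. It is continuous in $p\in[1,\infty)$. Also $\Mp$ is bounded as $p\to\infty$. So, for any fixed $p_1$, the last inequality implies \eqref{main} whenever $p\le p_1$ or $\Lambda\ge1/p_1$.

Suppose that $p>p_1$ and $\Lambda<1/p_1$, where $p_1$ is a large absolute constant. By \eqref{sum} and Proposition \ref{one}(1),
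\[
E_\pm\le\Ep\big(2\kappa_1^\sigma e^\Lambda-1+Ce^{-cp}\big)\le\Ep\big(1+C\Lambda+C/p\big)\le(1+\eta_0)\Ep .
\]
Proposition \ref{one}(2), applied to both parts of $u$, now gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\Omega^\pm=\{\pm u>0\}$. By (P1), $E_\pm\ge e_p(\Omega^\pm)$ and $E_++E_-\le e_p(\Omega^+)+e_p(\Omega^-)$. Hence $E_\pm=e_p(\Omega^\pm)\le\Ep r_\pm^{-2\sigma}$ by (P2). We dilate $\Omega^\pm$ by $1/r_\pm$ and apply Proposition \ref{one}(1) and (3). This gives the formula for $M_\pm$, and also $E_\pm=\Ep r_\pm^{-2\sigma}(1+O(e^{-cp}))$. Finally,
\[
\Theta_p(\Omega)\le r_+^{-2\sigma}+r_-^{-2\sigma}\le(1+Ce^{-cp})\frac{n_p(\Omega)}{\Ep}\le(1+Ce^{-cp})\Theta_p(\Omega).\qedhere
\]
\end{proof}

\section{The optimal bound for least energy nodal solutions}

We begin with a known computation in the disk; compare \cite{GGP2,CLZ}. In complex notation,
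\[
e^{\Phi_{B_1}(x,y)}=(1-|x|^2)(1-|y|^2)\Big|\frac{x-y}{1-\bar xy}\Big|^2\le\Big(\frac{\tanh(s+t)}{\cosh s\cosh t}\Big)^2,
\]
where $|x|=\tanh s$ and $|y|=\tanh t$. Equality holds exactly when $x$ and $y$ lie on opposite rays. For fixed $s+t$, the right side is largest exactly when $s=t$. It remains to maximize $2a(1-a^2)/(1+a^2)$ over $a\in(0,1)$. We find that $\max\Phi_{B_1}=-\log\kappa_0$, and that the maximum is attained exactly at the pairs
\[
(a_0e^{i\theta},-a_0e^{i\theta}),\qquad a_0=\sqrt{\sqrt5-2}<\tfrac12,\qquad1-a_0^4=4a_0^2 .
\]
In particular, $\kappa(B_1)=\kappa_0$.

\begin{lemma}\label{sc}
There is an absolute $p_2$ such that every bounded simply connected domain satisfies $\Theta_p(\Omega)\le2\kappa_0^\sigma r(\Omega)^{-2\sigma}$ for $p\ge p_2$. Moreover, $\kappa(\Omega)\le\kappa_0$.
\end{lemma}

\begin{proof}
Let $\varphi:B_1\to\Omega$ be any conformal bijection, so that $|\varphi'(0)|=r_\Omega(\varphi(0))$. By scaling, it suffices to prove that $\Theta_p(\Omega)\le2\kappa_0^\sigma$ when $|\varphi'(0)|=1$. Then $\psi=\log|\varphi'|$ is harmonic, $\psi(0)=0$, and $\|\psi\|_{C^2(B_{3/4})}\le C$ by Koebe's distortion theorem.

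Let $z_\theta=a_0e^{i\theta}$, and let $S_\theta=\{z\in B_1:z\cdot z_\theta>0\}$. If $z^*$ is the mirror image of $z$ in the straight side of this half-disk, then $2\log r_{S_\theta}(z)=\Phi_{B_1}(z,z^*)$ by reflection. So the smooth function $\log r_{S_\theta}$ attains its maximum $-\frac12\log\kappa_0$ at $z_\theta$. By conformal invariance, $\log r(\varphi(S_\theta))\ge\log r_{S_\theta}(z)+\psi(z)$ for all $z\in S_\theta$. Take $z=z_\theta+t\nabla\psi(z_\theta)$ with a small absolute $t>0$. Taylor's formula gives
\[
\log r(\varphi(S_\theta))\ge-\tfrac12\log\kappa_0+\psi(z_\theta)+c|\nabla\psi(z_\theta)|^2 .
\]
Hence, for $\sigma\le1$,
\[
r(\varphi(S_\theta))^{-2\sigma}\le\kappa_0^\sigma\Big(1-2\sigma\psi-2c\sigma|\nabla\psi|^2+C\sigma^2\big(\psi^2+|\nabla\psi|^2\big)\Big)(z_\theta).
\]
The function $\theta\mapsto\psi(z_\theta)$ has mean zero, so $\int\psi(z_\theta)^2d\theta\le\int|\nabla\psi(z_\theta)|^2d\theta$ by Wirtinger's inequality. For small $\sigma$, the mean of the right side is therefore at most $\kappa_0^\sigma$. Thus, for some $\theta$, the pair $\varphi(S_\theta),\varphi(S_{\theta+\pi})$ shows that $\Theta_p(\Omega)\le2\kappa_0^\sigma$. The last assertion follows from $\Theta_p\ge2\Gamma^{-\sigma}$.
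\end{proof}

\begin{lemma}\label{holes}
There is a smooth bounded domain $\Omega$ with $\kappa(\Omega)>\kappa_0$.
\end{lemma}

\begin{proof}
Write $g=g_{B_1}$, and let $\tau=1/2$, so that $e^{-\tau}>1/2$. For $z=e^{-\tau+i\vartheta}$,
\[
g(a_0,z)-g(-a_0,z)=4\sum_{k\text{ odd}}\frac{a_0^k\sinh k\tau}k\cos k\vartheta .
\]
The mean square of this function of $\vartheta$ is
\[
8\sum_{k\text{ odd}}\frac{a_0^{2k}\sinh^2k\tau}{k^2}>\frac{8\tau^2a_0^2}{1-a_0^4}=2\tau^2 .
\]
Fix a large $n$, and put $z_j=e^{-\tau+2\pi ij/n}$ for $1\le j\le n$. By the convergence of Riemann sums, the set of maximum points of $\Phi_{B_1}$ has a neighborhood $\mathcal N\subset B_{1/2}\times B_{1/2}$ on which
\begin{equation}\label{riem}
\sum_j\big(g(x,z_j)-g(y,z_j)\big)^2\ge2n\tau^2+1 .
\end{equation}
For small $t>0$, let $\Omega=B_1\setminus\bigcup_j\overline{B_{e^{-1/t}}(z_j)}$. For $x\in B_{1/2}$, the function
\[
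g_\Omega(x,\cdot)-g(x,\cdot)+t\sum_jg(x,z_j)g(z_j,\cdot)
\]
is harmonic in $\Omega$, vanishes on $\partial B_1$, and is $O(t)$ on the small circles. By comparison with a multiple of $t^2\sum_jg(z_j,\cdot)$, it is $O(t^2)$ in $B_{1/2}$. Taking both variables equal to $0$, we get
\[
2\log r(\Omega)\ge-2n\tau^2t+O(t^2).
\]
By \eqref{riem}, we also get
\[
\Phi_\Omega\le-\log\kappa_0-(2n\tau^2+1)t+O(t^2)\quad\text{on }\mathcal N .
\]
Outside $\mathcal N$ we have $\Phi_\Omega\le\Phi_{B_1}\le-\log\kappa_0-c$ by (P3). Hence $\log\kappa(\Omega)\ge\log\kappa_0+t+O(t^2)$.
\end{proof}

The lower bounds come from attaching a disk that is just large enough to attract one of the two peaks.

\begin{lemma}\label{bell}
Let $\Omega_0$ be a bounded open set with $r(\Omega_0)=1$, and let $s,\eta\in(0,1)$. There is a bounded open set $\Omega$ that contains $\Omega_0$ and a disk $B$ of radius $s$ disjoint from $\Omega_0$, and in which every pair $(D_1,D_2)$ satisfies
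\begin{equation}\label{alt}
\min\{r(D_1),r(D_2)\}\le s+\eta\qquad\text{or}\qquad r(D_1)r(D_2)\le\Gamma(\Omega_0)+\eta .
\end{equation}
If $\Omega_0$ is a smooth domain, or a smooth simply connected domain, then $\Omega$ can be chosen of the same kind.
\end{lemma}

\begin{proof}
Place $B$ far from $\Omega_0$. For the first statement, $\Omega=\Omega_0\cup B$ will do, because the harmonic radius is computed in each component separately.

If $\Omega_0$ is a smooth domain, join it to $B$ by a straight channel of width $1/n$, and round the corners on that scale. Call the result $\Omega_n$. For $x$ in a compact subset of $\Omega_0\cup B$, the function $g_{\Omega_n}(x,\cdot)$ is uniformly bounded on $\partial(\Omega_0\cup B)$, and it vanishes there outside two arcs that shrink to points. Hence $r_{\Omega_n}\to r_{\Omega_0\cup B}$ locally uniformly in $\Omega_0\cup B$. By (P4), $r_{\Omega_n}(x)/\dist(x,\partial\Omega_n)$ is bounded independently of $n$ and $x$. So for large $n$ the set $\{r_{\Omega_n}>s+\eta\}$ lies in a fixed compact subset of $\Omega_0$. For $x,y$ in that compact set, the inequality $g_{\Omega_n}\ge g_{\Omega_0}$ gives
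\[
\Phi_{\Omega_n}(x,y)\le\Phi_{\Omega_0}(x,y)+o(1)\le\log\Gamma(\Omega_0)+o(1).
\]
By (P3), $\Omega=\Omega_n$ satisfies \eqref{alt} for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2} and Corollary \ref{cor}]
\emph{Upper bounds.} Let $r(\Omega)=1$ and let $p$ be large. Since $r_-\le1$, Theorem \ref{th3} gives
\[
Q_p(\Omega)^2\le\Theta_p(\Omega)-1+Ce^{-cp}.
\]
With Lemma \ref{sc}, this is the upper bound in Theorem \ref{th2}(1).

For general $\Omega$, a pair that is nearly optimal for $\Gamma(\Omega)$ has $1/12\le r(D_i)\le1$ by Lemma \ref{eig}. Hence $\Theta_p(\Omega)\le2+2\sigma\log\kappa(\Omega)+C\sigma^2$, and so
\begin{equation}\label{up}
Q_p(\Omega)^{1/\sigma}\le\kappa(\Omega)+C/p .
\end{equation}
For a fixed $\Omega$ of any size, we have $r_\pm\le r(\Omega)$ and $\Theta_p(\Omega)\to2$. Thus Theorem \ref{th3} gives $M_\pm\to\sqrt e$, and
\begin{equation}\label{conv}
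p|M_+-M_-|=(2\sqrt e+o(1))\,\sigma^{-1}|\log(M_+/M_-)| .
\end{equation}
The bounds on $K$ now follow from \eqref{up} and Lemmas \ref{eig} and \ref{sc}.

\emph{Lower bounds.} Let $r(\Omega_0)=1$ and $\Gamma(\Omega_0)<s<1$, and take $\Omega$ from Lemma \ref{bell}. Then $\Theta_p(\Omega)\le1+s^{-2\sigma}$ and $s>1/12$. So every least energy nodal solution satisfies
\[
2(r_+r_-)^{-\sigma}\le r_+^{-2\sigma}+r_-^{-2\sigma}\le1+s^{-2\sigma}+C_1e^{-cp}
\]
with an absolute $C_1$. Suppose that
\begin{equation}\label{cond}
1+s^{-2\sigma}+C_1e^{-cp}<2(\Gamma(\Omega_0)+\eta)^{-\sigma}.
\end{equation}
Then the second alternative in \eqref{alt} is excluded. After changing the sign of $u$ if necessary, $r_+\le s+\eta$, and Theorem \ref{th3} gives
\begin{equation}\label{low}
\frac{M_+^2}{M_-^2}\ge\frac{(s+\eta)^{-2\sigma}}{1+s^{-2\sigma}-(s+\eta)^{-2\sigma}}-Ce^{-cp}.
\end{equation}

First fix a large $p$, take $\Omega_0=B_1$, and define $s\in(1/\kappa_0,1)$ by
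\[
s^{-2\sigma}=2\kappa_0^\sigma-1-2C_1e^{-cp}.
\]
Then \eqref{cond} holds for small $\eta$. Letting $\eta\to0$ in \eqref{low} completes the proof of Theorem \ref{th2}(1).

Next fix $\Omega_0$ with $\kappa(\Omega_0)>1$, and fix $s,\eta$ with $\Gamma(\Omega_0)+\eta<s<1$. Now $\Omega$ does not depend on $p$, and \eqref{cond} holds for large $p$. By \eqref{low},
\[
\liminf_{p\to\infty}(M_+/M_-)^{1/\sigma}\ge\frac s{(s+\eta)^2}.
\]
The right side can be made arbitrarily close to $\kappa(\Omega_0)$. Together with \eqref{up} and Lemmas \ref{eig} and \ref{holes}, this proves Theorem \ref{th2}(2). Finally, take for $\Omega_0$ first the disk and then a dilate of the domain in Lemma \ref{holes}. By \eqref{conv}, these two choices prove the last sentence of Corollary \ref{cor}.
\end{proof}

\section{Low energy nodal solutions in Lipschitz domains}

In this section constants may depend on $\Omega$ and on the family $u=u_p$.

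\begin{proof}[Proof of Theorem \ref{th4}]
The statement is invariant under dilation, so let $\diam\Omega\le1$. Then $h:=h_\Omega\le0$ on $\Omega\times\Omega$ and $r(\Omega)\le1$. Write $g=g_\Omega$. It suffices to prove the conclusions along a subsequence of any sequence $p\to\infty$.

By \eqref{A} and Proposition \ref{one}(1), both $u_1=u^+$ and $u_2=-u^-$ satisfy \eqref{seq}. We use the notation of Section 3 with an index $i=1,2$, and with centers $x_1=x_p^+$ and $x_2=x_p^-$. Put $\e=e^{-p/4}$, so that $\e_i=\e\,e^{o(p)}$. We write $O_*(t)$ for a quantity bounded by $te^{o(p)}$.

Let $N_i(x)=-\int\log|x-y|f_i(y)dy$. We use the identity
\begin{equation}\label{inv}
\Big|\frac a{|a|^2}-\frac b{|b|^2}\Big|=\frac{|a-b|}{|a||b|}.
\end{equation}
Together with \eqref{mom} it gives the first of the following estimates, and integration from infinity gives the second:
\begin{equation}\label{N}
\Big|\nabla N_i+m_i\frac{x-x_i}{|x-x_i|^2}\Big|\le\frac{Cm_i\e_i}{|x-x_i|^2},\qquad\big|N_i+m_i\log|x-x_i|\big|\le\frac{Cm_i\e_i}{|x-x_i|}.
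\end{equation}

\emph{Step 1: a rough separation.} Let $d_i=\dist(x_i,\partial\Omega)$ and $d=\min\{d_1,d_2,|x_1-x_2|\}$. By Green's formula in $\Omega$, \eqref{mL} and \eqref{core},
\[
-\int h(x_1,y)f_1\,dy+\int g(x_1,y)f_2\,dy=N_1(x_1)-2\pi M_1\le o(1).
\]
Both terms on the left are nonnegative. Use (P4) in the first and $g(x_1,y)\ge\log(d_1/|x_1-y|)$ in the second. By Jensen's inequality and \eqref{mom},
\[
\log(d_1+C\e_1)\ge-o(p),\qquad\log\frac{d_1}{|x_1-x_2|+C\e_2}\le o(p).
\]
The same holds with the indices exchanged. Therefore $d=e^{-o(p)}$.

For $x\in B_{d/4}(x_1)$, the functions $h(x,\cdot)$ and $\nabla_xh(x,\cdot)$ are harmonic in $\Omega$ and bounded by $C/d$. So their values at $y\in\Omega$ and at $x_i$ differ by at most $Cd^{-2}|y-x_i|$. With \eqref{mom} and \eqref{N}, Green's formula becomes
\begin{equation}\label{loc}
2\pi u=N_1+k+O_*(\e)\ \text{ in }C^1(B_{d/4}(x_1)),\qquad k:=m_1h(\cdot,x_1)-m_2g(\cdot,x_2).
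\end{equation}
The first and second derivatives of $k$ are $O_*(1)$ in this disk. Define $\rho$ by $k(x_1)=m_1\log\rho$. Then $\log\rho=o(p)$, and
\begin{equation}\label{prof}
2\pi u(x)=m_1\log\frac\rho{|x-x_1|}+O_*\Big(\frac\e{|x-x_1|}+|x-x_1|\Big)\quad\text{in }B_{d/4}(x_1).
\end{equation}

\emph{Step 2: proof of \eqref{exp}.} By Jensen's inequality, $N_1(x)\ge-m_1\log(|x-x_1|+C\e_1)$. So \eqref{loc} shows that $u>0$ in $B_{\sqrt{\e_1}}(x_1)$, and $\nu_1$ has no mass there. By \eqref{poh}, $\delta_1=O_*(\e^{1/2})$.

We compare $u_1$ with $w=w_{M_1}$. This is the solution in $B_{\hat\rho}$, where $M_1=\Mp\hat\rho^{-\sigma}$, so $\log\hat\rho=o(p)$. Let $\hat m=\int w^p$. Lemma \ref{iso} with $a=\e^{1/6}$ and the definition of $\delta_1$ give
\begin{equation}\label{close}
\int_0^{M_1}|\mu-\mu_{M_1}|=E_1-\int w^{p+1}=O_*(\e^{1/6}),\qquad\frac{m_1}{\hat m}=1+O_*(\e^{1/6}),
\end{equation}
where $\mu$ is the function associated with $u_1$.

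Let $t=\frac{19}{20}M_1$ and $b=\rho e^{-2\pi t/m_1}$, so that $b=\e^{19/20}e^{o(p)}$. By Lemma \ref{decay} and \eqref{prof}, $\{u>t\}\subset B_{2b}(x_1)$. Hence
\[
\int(u_1-t)_+=\frac{m_1}{2\pi}\int\log_+\frac b{|x|}dx+O_*(\e b+b^3)=\frac{m_1b^2}4\big(1+O_*(\e^{1/20})\big).
\]
Lemma \ref{decay} applies to $W_p$, so \eqref{N} also holds for $w$ by scaling. Thus the same formula holds for $w$, with $\hat m$ and $\hat b=\hat\rho e^{-2\pi t/\hat m}$ in place of $m_1$ and $b$.

On the other hand, $\int(u_1-t)_+=\int_t^{M_1}\psi'\mu$, where $\psi(s)=(s-t)s^{-p}$ and $|\psi'|\le pt^{-p}$. The same identity holds for $w$. By \eqref{close},
\[
\int(u_1-t)_+-\int(w-t)_+=O_*\big(\e^{2-4\log\frac{20}{19}+\frac16}\big)=O_*(\e^{39/20}).
\]
It follows that $\log(b/\hat b)=O_*(\e^{1/20})$, and then that $\log(\rho/\hat\rho)=O_*(\e^{1/20})$. In other words,
\[
\frac{p-1}2\log\frac{M_1}{\Mp}=\frac{m_2}{m_1}g(x_1,x_2)-h(x_1,x_1)+O_*(e^{-p/80}).
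\]
The ratio $\hat m/M_1$ depends only on $p$. So \eqref{close}, for both indices, gives $m_2/m_1=M_2/M_1+O_*(\e^{1/6})$. This proves \eqref{exp} for the upper sign, and the other case is symmetric.

\emph{Step 3: the balance of forces.} We have $\int f_1\nabla u=0$, and $\int f_1\nabla N_1=0$ by antisymmetry. Outside $B_{d/4}(x_1)$ we have $f_1=O_*(\e^{3/2})$. Hence \eqref{loc} and \eqref{mom} give $\nabla k(x_1)=O_*(\e)$. Since $|\nabla_xh(x_1,\cdot)|\le1/d_1$ and $m_1/m_2\to1$, it follows that
\begin{equation}\label{sep}
|x_1-x_2|\ge d_1/3\quad\text{for large }p .
\end{equation}

\emph{Step 4: no concentration at the boundary.} Suppose that $d_1\to0$ and $x_i\to\bar x_i\in\overline\Omega$. Let $n$ be the outer normal. Using the Lipschitz charts and a partition of unity, choose a smooth vector field $X$ that is constant near $\bar x_1$ and near $\bar x_2$, and satisfies $X\cdot n\ge c>0$ almost everywhere on $\partial\Omega$.

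Since $\Delta u$ is bounded, $\nabla u$ has nontangential limits and a nontangential maximal function in $L^2(\partial\Omega)$ \cite{JK,Ve}. So the Rellich--Pohozaev identity holds:
\[
\frac12\int_{\partial\Omega}(\partial_nu)^2X\cdot n=\int_\Omega\Big(\nabla u\cdot DX\,\nabla u-\operatorname{div}X\Big(\frac{|\nabla u|^2}2-\frac{|u|^{p+1}}{p+1}\Big)\Big).
\]
Away from $\bar x_1$ and $\bar x_2$, we have $2\pi|u|\le N_1+N_2\le C/p$. By Caccioppoli's inequality the right side is $O(p^{-2})$, so $\|\partial_nu\|_{L^2(\partial\Omega)}\le C/p$.

For $z\notin\overline\Omega$, Green's identity gives $(N_1-N_2)(z)=\int_{\partial\Omega}\log|z-y|\,\partial_nu\,ds_y$. By the Cauchy--Schwarz inequality,
\[
p|\nabla(N_1-N_2)(z)|\le C\dist(z,\Omega)^{-1/2}.
\]
The exterior cone condition provides a point $z$ with $|z-x_1|\le2d_1$ and $\dist(z,\Omega)\ge cd_1$. At this point, \eqref{inv}, \eqref{N} and \eqref{sep} give
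\[
p|\nabla(N_1-N_2)(z)|=\frac{8\pi\sqrt e\,|x_1-x_2|}{|z-x_1||z-x_2|}+\frac{o(1)}{d_1}\ge\frac c{d_1}.
\]
The last two estimates contradict $d_1\to0$. Hence $d_1$ is bounded below, and so is $d_2$ by symmetry. By \eqref{sep}, the same is true of $|x_1-x_2|$. The right side of \eqref{exp} is therefore bounded, and \eqref{B} follows.
\end{proof}

\end{document}
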